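# On the Growth of Harmonic Functions along Asymptotic Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We first consider a question going back to W. K. Hayman: how fast must a nonconstant harmonic function $u$ in the plane tend to $+\infty$ along a suitable path? By results of Barth, Brannan and Hayman, the rate $|z|^\alpha$ can always be achieved if $\alpha<1/2$, but not if $\alpha>1/2$. We show that it cannot be achieved for $\alpha=1/2$, and more precisely that an increasing rate $\psi(|z|)$ can always be achieved if and only if $\int^\infty\psi(t)t^{-3/2}dt<\infty$. The exponent $1/2$ is restored when $u$ does not grow too fast, the critical size of $\log\log\max_{|z|\le r}|u|$ being $(\log r)^2$. In contrast, in $\mathbb R^d$, $d\ge3$, there is no universal rate at all. For each prescribed growth of $u$ we determine the best rate up to a constant factor in the exponent. For functions of finite order $\rho$ it is a power of $|x|$, with an exponent comparable to $1/\log(2+\rho)$ if $d=3$ and to $\rho^{3-d}$ if $d\ge4$.

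*2020 Mathematics Subject Classification:* 31A05, 31B05, 30D20, 60J45.

## 1. Introduction. Main results.

Let $u$ be a nonconstant harmonic function in $\mathbb R^d$, $d\ge 2$, and set $M(r)=M(r,u)=\max_{|x|\le r}|u(x)|$. By a *path* we mean a continuous curve tending to infinity. There is always a path along which $u\to+\infty$. In the plane this follows from Iversen's theorem. For $d\ge3$ it was asked by Hayman ([HL], Problem 3.2) and proved by Fuglede [F]; see also Carleson [C].

The question of the rate is Problem 3.1 in [HL]. Barth, Brannan and Hayman [BBH] showed that for $d=2$ and $\alpha<1/2$ there is a path along which $u(z)/|z|^\alpha\to+\infty$, and that for $\alpha>1/2$ there need not be one. Related results for entire and subharmonic functions are in [E], [LRW], [DL] and [RW]. To our knowledge the case $\alpha=1/2$ has remained undecided, as has the question of a rate in higher dimensions. Our first result settles the planar problem.

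**Theorem 1.1.** *Let $\psi$ be positive, continuous and nondecreasing on $[0,\infty)$.*

*(a) If $\int_1^\infty\psi(t)\,t^{-3/2}dt<\infty$, then every nonconstant harmonic function $u$ in $\mathbb C$ admits a path along which $u(z)/\psi(|z|)\to+\infty$.*

*(b) If the integral diverges, there is a harmonic function $u$ in $\mathbb C$, not a polynomial, such that*
$$\liminf_{x\to\infty,\ x\in\Gamma}\ \frac{u(x)}{\psi(|x|)}\le0\quad\text{for every path }\Gamma. \tag{1.1}$$
*Such functions form a residual set for the topology of locally uniform convergence.*

Part (a) is essentially known from [BBH], and we include a short proof. The new part is (b). It applies to $\psi(t)\sim t^{1/2}$, and even to $\psi(t)\sim t^{1/2}/\log t$.

The next statement locates the growth at which the exponent $1/2$ is lost.

**Theorem 1.2.** *(a) If $u$ is a nonconstant harmonic function in $\mathbb C$ with*
$$\limsup_{r\to\infty}\frac{\log\log M(r)}{(\log r)^2}<\frac18,$$
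*then $u(z)/|z|^{1/2}\to+\infty$ along some path.*

*(b) Let $\omega$ be continuous and increase to $+\infty$. There is a nonconstant harmonic function $u$ in $\mathbb C$ such that $\log\log M(r)\le\omega(r)(\log r)^2$ for large $r$, and $\liminf u(z)/|z|^{1/2}\le0$ along every path.*

The situation is different for $d\ge3$, where curves are polar. For $\rho\ge1$ set
$$\kappa(\rho)=\frac1{\log(2+\rho)}\quad\text{if }d=3,\qquad \kappa(\rho)=\rho^{3-d}\quad\text{if }d\ge4 .$$
Given a continuous nondecreasing function $\rho:[0,\infty)\to[1,\infty)$, we consider the harmonic functions such that
$$\log M(r)=O\big(r^{\rho(r)}\big)\qquad(r\to\infty), \tag{1.2}$$
and we let
$$\Psi(r)=\int_1^r\kappa(\rho(t))\,\frac{dt}t .$$
Every harmonic function in $\mathbb R^d$ satisfies (1.2) for some $\rho$.

**Theorem 1.3.** *For $d\ge3$ there are positive constants $c_d$ and $C_d$ such that the following holds for every $\rho$.*

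*(a) Every nonconstant harmonic function $u$ in $\mathbb R^d$ satisfying (1.2) admits a path along which $u(x)\,e^{-c_d\Psi(|x|)}\to+\infty$.*

*(b) If $\psi$ is positive and continuous and $\psi(r)\,e^{-C_d\Psi(r)}\to\infty$, there is a nonconstant harmonic function in $\mathbb R^d$ satisfying (1.2) and (1.1).*

Taking first $\rho$ so large that $\Psi$ is bounded, and then $\rho$ constant, we obtain:

**Corollary 1.4.** *Let $d\ge3$.*

*(i) For every positive continuous $\psi$ tending to $+\infty$, however slowly, some nonconstant harmonic function in $\mathbb R^d$ satisfies (1.1).*

*(ii) For a constant $\rho\ge1$, let $\alpha_d(\rho)$ be the supremum of the exponents $\alpha$ such that every nonconstant harmonic $u$ with $\log M(r)=O(r^\rho)$ admits a path along which $u(x)/|x|^\alpha\to+\infty$. Then $c_d\,\kappa(\rho)\le\alpha_d(\rho)\le C_d\,\kappa(\rho)$.*

Thus Fuglede's theorem admits a rate in the class (1.2) exactly when $\int^\infty\kappa(\rho(t))\,dt/t=\infty$. We do not know whether the constant $1/8$ in Theorem 1.2 is the best one, nor the exact value of $\alpha_d(\rho)$.

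Section 2 is devoted to the proof of Theorem 1.1. Parts (a) of Theorems 1.2 and 1.3 are proved in section 3. In section 4 we establish an approximation result with control of the growth. It is used in sections 5 and 6 to construct the remaining examples. The letters $c$ and $C$ denote positive constants which may change from line to line.

## 2. Proof of Theorem 1.1.

### 2.1 Paths given by conditioned Brownian motion

Let $u$ be nonconstant and harmonic in $\mathbb R^d$. Fix a component $D$ of $\{u>0\}$ and a point $x_0\in D$. Denote by $S(R)$ the probability that Brownian motion started at $x_0$ reaches the sphere $|x|=R$ before leaving $D$. Brownian motion is already used to produce asymptotic paths in [F] and [DL]. We need the following form of this idea.

**Lemma 2.1.** *Let $\psi$ be positive and nondecreasing. If $\sum_j\psi(r_{j+1})S(r_j)<\infty$ for some sequence $r_j\uparrow\infty$, then $u(x)/\psi(|x|)\to+\infty$ along a path in $D$.*

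**Proof.** Let $X$ be the $u$-conditioned Brownian motion in $D$ started at $x_0$ (see [D]). It has continuous trajectories, and it eventually leaves every compact subset of $D$ as its lifetime is approached. By the definition of $X$, if $E$ is closed and $u\le a$ on $E$, then
$$P(X\text{ hits }E)\le\frac a{u(x_0)}\,P_{x_0}(\text{Brownian motion hits }E\text{ before leaving }D).\tag{2.1}$$
Taking $E=\{u\le a\}$ and letting $a\to0$, we see that $\inf u(X)>0$ almost surely. Since $u=0$ on $\partial D$, it follows that $X$ tends to infinity.

Next take $E_j=\{r_j\le|x|\le r_{j+1},\ u\le L\psi(r_{j+1})\}$. By (2.1) and the Borel–Cantelli lemma, $X$ hits only finitely many $E_j$. This holds almost surely for all integers $L$. $\square$

When $d=2$, the complement of $D$ contains an unbounded connected set, namely a component of $\{u<0\}$. Beurling's projection theorem (see [GM]) then gives $S(R)\le CR^{-1/2}$. Theorem 1.1(a) follows on taking $r_j=2^j$.

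### 2.2 A disc with narrow openings

Let $\mathbb D$ be the unit disc. Fix distinct points $\zeta_1,\dots,\zeta_m\in\partial\mathbb D$ and let $P_j$ be the Poisson kernel with pole $\zeta_j$, normalized by $P_j(0)=1$. We consider Jordan domains of the form
$$G=\mathbb D\cup\bigcup_{j=1}^m(I_j\cup D_j).\tag{2.2}$$
Here $I_j$ is an open arc of $\partial\mathbb D$ containing $\zeta_j$, and the $D_j$ are Jordan domains outside $\mathbb D$, with disjoint closures, such that $\overline{D_j}\cap\overline{\mathbb D}=\overline{I_j}$.

**Lemma 2.2.** *Let $h\ge0$ be harmonic in $G$ and continuous on $\overline G$, with $h(0)=1$ and $h=0$ on $\partial G\setminus\partial D_j$. Then $\max_{|z|\le1/2}|h-P_j|$ tends to $0$ with $\max_i|I_i|$, uniformly with respect to $h$ and to the domains $D_i$.*

**Proof.** In $\mathbb D$, $h$ is the Poisson integral of the probability measure $h\,|dz|/2\pi$, which is carried by the arcs. Fix $r_0$ smaller than half the distances between the $\zeta_i$. When the arcs are small, $h$ is bounded by a fixed constant $C$ on each crosscut $\{|z-\zeta_i|=r_0\}\cap\mathbb D$.

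For $i\ne j$, the maximum principle in the part of $G$ cut off by this crosscut gives $h\le C$ on $I_i$. So the measure has mass at most $C\sum|I_i|$ outside $I_j$. $\square$

We write $\omega_G$ for the harmonic measure of $G$ at $0$.

**Lemma 2.3.** *Let $\psi$ be as in Theorem 1.1(b). Given arcs $I_j$ with disjoint closures and a number $Q$, there is a domain (2.2) such that*
$$\int_{\partial D_j\setminus \overline{I_j}}\psi(|z|)\,d\omega_G(z)>Q,\qquad1\le j\le m.$$

**Proof.** We attach the $D_j$ one after the other, keeping the boundary piecewise smooth. Let $G'$ be the Jordan domain obtained after $j-1$ steps, and choose $r$ with $\overline{G'}\subset\{|z|<r\}$. The set $\{|z|<r\}\setminus\overline{G'}$ is connected. We may therefore join $I_j$, by a corridor in this set, to a small arc of $\{|z|=r\}$ around $-r$. Let $D_j$ consist of this corridor, this arc, and the slit annulus
$$\Omega_k=\{r<|z|<k,\ \ 1/k<\arg z<2\pi-1/k\}.$$

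The resulting Jordan domains $G^k$ increase to a domain $G^\infty$ containing $\Omega_\infty=\{|z|>r\}\setminus[r,\infty)$. By the map $z\mapsto (z/r)^{1/2}+(z/r)^{-1/2}$, harmonic measure in $\Omega_\infty$ has density at least $c\,t^{-3/2}$ on $[2r,\infty)$. By monotonicity and Harnack's inequality, the same is true of $\omega_{G^\infty}$. So $\psi(|z|)$ is not $\omega_{G^\infty}$-integrable on the slit.

The exit point of Brownian motion from $G^k$ converges almost surely to its exit point from $G^\infty$. By Fatou's lemma the required inequality holds for $k$ large. Later attachments leave $\partial D_j\setminus\overline{I_j}$ in the boundary, and can only increase harmonic measure on it. $\square$

### 2.3 End of proof of Theorem 1.1

For $k\ge1$, and in any dimension, let $\mathcal O_k$ be the set of harmonic functions $u$ in $\mathbb R^d$ for which there is a bounded open set $G\supset B(0,k)$ with
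$$u(x)<\psi(|x|)/k\quad\text{on }\partial G.\tag{2.3}$$
This set is open for locally uniform convergence. A given path meets $\partial G$ as soon as it starts in $B(0,k)$, so every $u\in\bigcap_k\mathcal O_k$ satisfies (1.1). Polynomials form a meagre set. By Baire's theorem it thus suffices to show that $\mathcal O_k$ is dense when $d=2$ and the integral diverges.

Divergence is preserved when $\psi(t)$ is replaced by $\psi(Rt)/k$. After a dilation, we therefore have to approximate a harmonic polynomial $p$ on $\{|z|\le1/2\}$ by harmonic polynomials which are $<\psi(|z|)$ on the boundary of some bounded domain containing $\mathbb D$.

Choose $A>0$ with $p+A>0$ on $\partial\mathbb D$. Riemann sums of the Poisson integral give points $\zeta_j$ and numbers $c_j>0$ such that $\sum c_jP_j-A$ is as close to $p$ as we wish on $\{|z|\le1/2\}$. Take very small arcs $I_j$, and let $G$ be given by Lemma 2.3 with $Q=\max c_j$. There are continuous functions $b_j$ on $\partial G$, supported in $\partial D_j\setminus\overline{I_j}$, such that
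$$0\le b_j\le\psi(|z|),\qquad\int b_j\,d\omega_G=c_j .$$
Let $h$ solve the Dirichlet problem in $G$ with data $\sum b_j-A$. Then $h\le\psi(|z|)-A$ on $\partial G$, and by Lemma 2.2 $h$ is close to $p$ on $\{|z|\le1/2\}$. By Walsh's theorem [W], a function harmonic in a Jordan domain and continuous on its closure is a uniform limit there of harmonic polynomials. The result follows. $\square$

## 3. Lower bounds under a growth condition

A nonconstant harmonic polynomial grows at least linearly along a ray. As $\kappa\le1$ and we may take $c_d<1$, *we assume in this section that $u$ is not a polynomial*. Then $\log M(r)/\log r\to\infty$.

Both proofs use the same observation. Before leaving $D$, Brownian motion is very unlikely to visit the set where the function is large. That set may therefore be treated as an additional obstacle, and the growth condition prevents it from being too thin.

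### 3.1 Proof of Theorem 1.2(a)

We use the Carleman–Tsuji estimate ([T], Chapter III). For a plane open set $\Omega$ and $z\in\Omega$, the probability of reaching the circle of radius $R$ from $z$ without leaving $\Omega$ is at most
$$C\exp\Big(-\pi\int_{2|z|}^{R/2}\frac{dt}{t\,\theta^*(t)}\Big).\tag{3.1}$$
Here $\theta^*(t)$ is the angular measure of $\Omega$ on the circle of radius $t$, replaced by $+\infty$ if that circle lies in $\Omega$.

Write $u=\operatorname{Re}f$ with $f$ entire, and fix $a\in(0,1/8)$ larger than the upper limit in the statement. By the Borel–Carathéodory inequality, $\log\log M(r,f)\le a(\log r)^2$ for large $r$. Let
$$F=\{|z|\ge1:\ |f(z)|\ge|z|^2\},$$
and let $\theta(s)$ be the angular measure of $F$ on the circle $|z|=e^s$.

**a) The size of $F$.** Take $A>\max(1,M(1,f))$ and a component $\Omega$ of $\{|z|>1,\ |f|>A|z|^2\}$. The function $\log(|f|/A|z|^2)$ is positive and harmonic in $\Omega$, and vanishes on $\partial\Omega$. By the maximum principle and (3.1),
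$$I(s):=\int_{s_0}^s\frac{\pi\,d\sigma}{\theta(\sigma)}\le as^2+O(s).$$
The circles contained in $\Omega$ contribute at most $s/2$ here.

Let $\theta_0(\sigma)=\pi/(2a\sigma)$. An integration by parts gives
$$\int_{s_0}^s\frac{\theta_0^2}{\theta}\,d\sigma=\frac{\pi}{4a^2}\int_{s_0}^s\frac{dI(\sigma)}{\sigma^2}\le\frac\pi{2a}\log s+C .$$
Since $\theta\ge2\theta_0-\theta_0^2/\theta$, we obtain
$$\int_0^s\theta(\sigma)\,d\sigma\ge\frac\pi{2a}\log s-C.\tag{3.2}$$

**b) The survival probability.** Set
$$F_i=F\cap\{|z|\ge e^i\},\qquad Q(s)=\exp\Big(-\frac s2-\frac1{4\pi}\int_0^s\theta\Big).$$
All large circles meet the complement of $D$. Moreover $\pi/(2\pi-\theta)\ge\frac12+\frac\theta{4\pi}$, and the last quantity is at most $1$. So by (3.1), for $i\ge i_0$ and $|z|\le e^i$, the probability of reaching the circle of radius $e^s$ from $z$ within $D\setminus F_i$ is at most $Ce^iQ(s)$. We take $i_0$ so large that $|x_0|\le e^{i_0}$.

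Until the exit from $D$, the image of Brownian motion under $f$ is a time-changed Brownian motion in the right half-plane. Hence the probability of hitting $F_i$ from $x_0$ before leaving $D$ is at most $Ce^{-2i}$.

Classify the trajectories which reach the circle of radius $e^s$ within $D$ according to the largest $i\ge i_0$, if any, for which they have hit $F_i$. The strong Markov property at the first hit of $F_i$ gives
$$S(e^s)\le CQ(s)\Big(1+\sum_ie^{-2i}e^{i+1}\Big)\le Ce^{-s/2}s^{-1/(8a)},$$
where (3.2) was used in the last step. As $8a<1$, Lemma 2.1 applies with $r_j=e^j$ and $\psi(r)=(1+r)^{1/2}$. $\square$

### 3.2 Proof of Theorem 1.3(a)

If $\Psi$ is bounded, the statement is Fuglede's theorem. So assume that $\Psi\to\infty$.

We use propagation of smallness from measurable sets, which goes back to Nadirashvili (see [LM]). There are $\beta\in(0,1)$ and $C$, depending only on $d$, such that for every ball $B$ and every measurable $E\subset B$ with $|E|\ge|B|/2$,
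$$\sup_B|u|\le C\,\big(\sup_E|u|\big)^\beta\big(\sup_{2B}|u|\big)^{1-\beta}.\tag{3.3}$$
Let $F=\{x:\ |u(x)|\ge|x|^2\}$.

**Lemma 3.1.** *There is $c=c(d)>0$ such that, for large $R$, Brownian motion started on $|x|=R$ reaches $|x|=R^2$ without hitting $F\cap\{|x|\ge R\}$ with probability at most $\exp(-c\,\kappa(\rho(R^2))\log R)$.*

**Proof.** Write $\rho=\rho(R^2)$ and $\delta=c_0/\rho$, where $c_0=c_0(d)$ is small. Let $t_j=R(1+8\delta)^j$. Choose $x_j$ with $|x_j|=t_j$ and $|u(x_j)|=M(t_j)$, and set $B_j=B(x_j,\delta t_j)$. Call $j$ *good* if $|F\cap B_j|\ge|B_j|/2$, and *bad* otherwise.

If $j$ is bad, (3.3) gives
$$\log M(t_j)\le C+2\beta\log(2t_j)+(1-\beta)\log M(t_{j+1}).$$
For large $R$ this implies $\log M(t_{j+1})\ge(1+\beta)\log M(t_j)$. By (1.2) there are at most $C\rho\log R$ bad indices with $t_{j+1}\le R^2$, where $C=C(d)$.

Consider the shells $a\le|x|\le8a$, where $a=8^lR$ and $8a\le R^2$. Each interval $[2a,4a]$ contains at least $1/(20\delta)$ of the $t_j$. If $c_0$ is small enough, then for at least half of the shells it contains at least $1/(40\delta)$ good ones.

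Fix such a shell and dilate so that $a=1$. Let $\nu$ be the average, over these good $j$, of the normalized Lebesgue measures on $F\cap B_j$. The balls $B_i$ and $B_j$ are at distance at least $c|i-j|\delta$. Hence the Newtonian potential of $\nu$ is everywhere at most
$$C\delta\sum_{1\le i\le1/\delta}(i\delta)^{2-d}\le C/\kappa(\rho).$$
On the other hand $\nu$ is a probability measure carried by $B(0,5)$, so its Green potential in $B(0,8)$ is at least $c$ on the unit sphere. Brownian motion started on the inner sphere therefore hits $\operatorname{supp}\nu\subset F$ before the outer sphere with probability at least $c\kappa(\rho)$. The strong Markov property completes the proof. $\square$

By optional stopping, the probability of hitting $F\cap\{|x|\ge R\}$ from $x_0$ before leaving $D$ is at most $u(x_0)/R^2$. With $R_i=\exp2^i$ we get, for large $i$,
$$S(R_{i+1})\le e^{-\gamma_i}S(R_i)+Ce^{-2^{i+1}},\qquad\gamma_i=c\,2^i\kappa(\rho(R_{i+1})).$$
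We may assume that $c\le1/2$, so that $\sum_{l\le i}\gamma_l\le2^i$. It follows that $S(R_i)\exp\sum_{l<i}\gamma_l$ is bounded. Since $\kappa\circ\rho$ is nonincreasing,
$$\sum_{0\le l<i}\gamma_l=\frac c2\sum_{l=1}^i2^l\kappa(\rho(R_l))\ge\frac c2\big(\Psi(R_{i+1})-\Psi(R_1)\big).$$
Thus $S(R)\le Ce^{-c\Psi(R)/2}$ for all large $R$. It remains to apply Lemma 2.1 with $\Psi(r_j)=j$ and $\psi=e^{c\Psi/4}$. $\square$

## 4. Approximation with control of the growth

In this section $d\ge2$. We use the classical method of pushing poles, with estimates of the kind introduced by Keldysh; see [M], and [AG] for harmonic functions. Let $\Phi(x)=|x|^{2-d}$ if $d\ge3$ and $\Phi(x)=-\log|x|$ if $d=2$. We write $\Phi\mu$ for the potential $\Phi*\mu$.

### 4.1 Pushing poles along a chain of balls

A *chain* is a sequence of balls $B_j=B(y_j,\delta_j)$, $j\ge0$, such that
$$|y_{j+1}-y_j|\le\delta_j,\qquad\delta_j/2\le\delta_{j+1}\le2\delta_j,$$
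and such that each bounded set meets only finitely many of the concentric balls $10B_j$. Its *trace* is $\bigcup10B_j$. We denote by $J(r)$ the least integer $J\ge0$ such that $10B_j\cap B(0,r)=\emptyset$ for all $j\ge J$.

**Lemma 4.1.** *Let $\mu$ be a signed measure on $B_0$ of total variation at most $1$, and let $L\ge\log(3+|y_0|)+|\log\delta_0|$. There is a harmonic function $U$ in $\mathbb R^d$ such that $|U-\Phi\mu|\le e^{-L}$ outside the trace of the chain, and*
$$|U|\le\exp\big(C^{J(r)+1}L\big)\quad\text{on }B(0,r),\ r>0,$$
*where $C=C(d)$.*

**Proof.** Let $L_j=C_1^{j+1}L$, with $C_1=C_1(d)$ large, and let $a=\mu(\mathbb R^d)$. Starting from $g_0=\Phi\mu$, we construct functions $g_j$, harmonic outside $\overline{B_j}$, such that $g_j-a\Phi\to0$ at infinity and $|g_j|\le e^{L_j}$ on $\partial(2B_j)$. By the maximum principle such a function satisfies
$$|g_j(x)|\le e^{L_j}+\log\frac{|x-y_j|}{2\delta_j}\quad\text{outside }2B_j.\tag{4.1}$$

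Given $g_j$, expand it in exterior spherical harmonics about $y_{j+1}$. The first term is $a\Phi(x-y_{j+1})$. By (4.1), the term of degree $k\ge1$ is at most $Ck^de^{L_j}$ on the sphere $|x-y_{j+1}|=3\delta_j$.

Let $g_{j+1}$ be the sum of the terms of degree at most $C_2L_j$. If $C_2=C_2(d)$ is large, then $|g_{j+1}-g_j|\le e^{-L_j}$ for $|x-y_{j+1}|\ge6\delta_j$, and in particular outside $10B_j$. Since $2\delta_{j+1}\ge\delta_j$ and $|\log\delta_j|\le L+j$, we also have
$$|g_{j+1}|\le CL_j^{d+1}3^{C_2L_j}e^{L_j}\le e^{L_{j+1}}\quad\text{on }\partial(2B_{j+1}),$$
provided that $C_1$ is large compared with $C_2$.

The $g_j$ converge locally uniformly to a function $U$ harmonic in $\mathbb R^d$. Outside the trace, $|U-g_0|\le\sum e^{-L_j}\le e^{-L}$. On $B(0,r)$ we have $|U|\le1+|g_J|$, where $J=J(r)$. There $|x-y_J|\le2|y_J|\le2|y_0|+2^{J+1}\delta_0$, so the logarithm in (4.1) is at most $C(L+J)$. $\square$

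Let $T$ be an open set. Let $H$ be a locally integrable function which is locally the sum of a harmonic function and the potential of a signed Radon measure $\mu$, and which is harmonic outside $\operatorname{supp}\mu$. Let $\Lambda$ be a nondecreasing function with $\Lambda(r)\ge\log(3+r)$. We say that the pair $(H,T)$ is *$\Lambda$-tame* if the following two conditions hold.

- **(T1)** For all $r$, $\ \int_{B(0,r)}|H|\,dx+|\mu|(B(0,r))\le e^{\Lambda(r)}$.
- **(T2)** Each $y\in\operatorname{supp}\mu$ is the first centre of a chain whose trace lies in $T\cap\{|x|\ge|y|/2-1\}$, and for which $e^{-\Lambda(|y|)}\le\delta_0\le1$ and $J(r)\le\Lambda(r)$ for all $r$.

**Proposition 4.2.** *There is $C_0=C_0(d)$ with the following property. If $(H,T)$ is $\Lambda$-tame and $0<\eta<1/3$, there is a harmonic function $U$ in $\mathbb R^d$ such that $|U-H|\le\eta$ outside $T$ and*
$$\log M(r,U)\le e^{C_0\Lambda(2r+6)}\log(1/\eta),\qquad r>0.$$

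**Proof.** Choose a locally finite cover of $\operatorname{supp}\mu$ by first balls of chains given by (T2), with centres $y^i$. Split $\mu=\sum\mu_i$ along a subordinate Borel partition. Apply Lemma 4.1 to $\mu_i/\|\mu_i\|$, with
$$L^i=4\Lambda(|y^i|+2)+\log(1/\eta).$$
We get harmonic functions $U_i$ such that $|\Phi\mu_i-U_i|\le\|\mu_i\|e^{-L^i}$ outside the $i$-th trace. Grouping the indices by the integer part $k$ of $|y^i|$, we see from (T1) that
$$\sum_i\|\mu_i\|e^{-L^i}\le\eta\sum_{k\ge0}e^{-3\Lambda(k+2)}\le\eta .$$

Set $U=H-\sum_i(\Phi\mu_i-U_i)$. In $B(0,r+1)$, the terms with $|y^i|>2r+4$ are harmonic, and their series converges uniformly to a function bounded by $\eta$. The other terms are finite in number, and they cancel the Laplacian of $H$ in this ball. So $U$, corrected on a null set, is harmonic in $\mathbb R^d$, and $|U-H|\le\eta$ outside $T$.

By (T1) and Lemma 4.1, the $L^1$ norm of $U$ on $B(0,r+1)$ is at most
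$$e^{C\Lambda(2r+6)}\exp\Big(C^{\Lambda(r+1)+1}\big(4\Lambda(2r+6)+\log(1/\eta)\big)\Big).$$
The mean value property on unit balls gives the stated bound. $\square$

### 4.2 A category argument

Let $\mathcal P_N$ be the space of harmonic polynomials of degree at most $N$, with the norm $\|p\|=M(1,p)$. The *$N$-jet* of a function is its Taylor polynomial of degree $N$ at the origin.

**Proposition 4.3.** *Let $\psi$ and $W$ be positive continuous functions on $[0,\infty)$, with $W$ nondecreasing. Assume that for every $N$ there are constants $s,C>0$ and a function $\Lambda$ such that*
$$e^{C_0\Lambda(r/16)}\log r=o(W(r)),\tag{4.2}$$
*and such that the following holds. For all $p\in\mathcal P_N$ with $\|p\|\le1$, all $R\ge1$ and all $\varepsilon\in(0,1)$, there are a $\Lambda$-tame pair $(H,T)$ and a bounded open set $G$ for which*

1. *$B(0,s)\subset G$ and $\overline G\cap T=\emptyset$;*
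2. *$|H|\le C$ on $B(0,s)$, and the $N$-jet of $H$ is $p$;*
3. *$H(x)\le\varepsilon\,\psi(R|x|)-1$ on $\partial G$.*

*Then there is a harmonic function $u$ in $\mathbb R^d$, not a polynomial, which satisfies (1.1) and $M(r,u)=O(e^{W(r)})$.*

**Proof.** By (4.2), $W(r)/\log r\to\infty$. Let $\mathcal B$ be the Banach space of harmonic functions obtained by closing the harmonic polynomials in the norm $\sup|u(x)|e^{-W(|x|)}$. The sets $\mathcal O_k\cap\mathcal B$, with $\mathcal O_k$ as in (2.3), are open in $\mathcal B$. As in 2.3, it suffices to show that each harmonic polynomial $P$ lies in their closure.

Let $P\in\mathcal P_N$ and let $R$ be large. Set $A=C_PR^N$, with $C_P>1$ chosen so that $p(x)=P(Rx)/A$ has norm at most $1$. Take $H,T,G$ corresponding to $p$, $R$ and $\varepsilon=1/(kA)$. Let $U$ be given by Proposition 4.2 with $\eta=1/(AR)$, and set
$$U_R(x)=A\,U(x/R).$$
By conditions 1 and 3, $U_R<\psi(|x|)/k$ on $\partial(RG)$. So $U_R\in\mathcal O_k$ when $sR\ge k$.

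For $|x|\le sR/2$, condition 2 gives
$$|U_R(x)-P(x)|\le A\eta+CA\big(|x|/R\big)^{N+1}\le C\,\frac{1+|x|^{N+1}}R .$$
For $r\ge sR/2$ and $R$ large we have $4r/R+6\le r/16$ and $\log(AR)\le C\log r$. Hence by (4.2)
$$\log M(2r,U_R)\le Ce^{C_0\Lambda(r/16)}\log r\le W(r)/2 .$$

The Taylor remainder of order $n$ of a harmonic function is at most $Cn^d2^{-n}M(2r)$ on $B(0,r)$. So the last estimate shows that $U_R\in\mathcal B$. The two estimates together show that $U_R\to P$ in $\mathcal B$ as $R\to\infty$. $\square$

## 5. Examples for $d\ge3$

We now prove Theorem 1.3(b). Let $K=K(d)\ge2$ be a large constant, to be fixed below. If $\rho\le K^2$ everywhere, then $u(x)=x_1$ has the required properties as soon as $C_d\kappa(K^2)\ge1$. We may therefore fix $b\ge2$ with $\rho(b)\ge K^2$.

For $t\ge b$ set
$$\theta(t)=K/\rho(t),\qquad q(t)=\kappa(1/\theta(t)).$$
Both functions are nonincreasing. Also $\theta\le1/K$, $q\le\kappa(K)$, and $q(t)\le C_K\,\kappa(\rho(t))$. Write $x=(x_1,x')$ and $e=(1,0,\dots,0)$, and consider the horn
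$$T_0=\{x:\ x_1>3b,\ |x'|<\theta(x_1)\,x_1\}.$$

### 5.1 A subharmonic function which is negative on the horn

**Lemma 5.1.** *If $K$ is large enough, there is a subharmonic function $H_1$ in $\mathbb R^d$ with the following properties. It is harmonic outside the ray $\{te:t\ge b\}$ and equal to $-\infty$ on this ray, and*
$$H_1(0)=1,\qquad H_1\le-1\ \text{ on }\overline{T_0},\qquad H_1(x)\le Ce^{C_d\Psi(|x|)}\ \text{ for }|x|\ge b .$$
*Its Riesz mass and its $L^1$ norm on $B(0,r)$ are $O(r^{d+1})$.*

**Proof.** Let $A=A(d)$ be large, and take $K$ such that $A\kappa(K)\le1/2$. Set
$$f(t)=\exp\Big(A\int_b^tq(\tau)\frac{d\tau}\tau\Big),\qquad\lambda(t)=f(t)\,q(t)\,t^{d-3},$$
$$H_0(x)=\int_b^\infty\big(t^{2-d}-|x-te|^{2-d}\big)\lambda(t)\,dt .$$
The function $f(t)t^{-1/2}$ is nonincreasing, so the integral defines a subharmonic function. It vanishes at $0$ and equals $-\infty$ on the ray.

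Let $r=|x|\ge b$. We have $\int_b^{2r}t^{2-d}\lambda\,dt\le f(2r)/A\le2f(r)/A$. The part of $H_0$ coming from $t>2r$ is at most $Cr\int_{2r}^\infty fq\,t^{-2}dt\le Cf(r)/A$ in absolute value. Thus
$$\Big|H_0(x)+\int_b^{2r}|x-te|^{2-d}\lambda(t)\,dt\Big|\le\frac CA\,f(r),\qquad C=C(d).\tag{5.1}$$

Now let $x\in\overline{T_0}$. For $x_1/2\le t\le x_1$ we have $\lambda(t)\ge c\,f(r)\,q(x_1)\,x_1^{d-3}$. Moreover, by the definition of $\kappa$,
$$\int_{x_1/2}^{x_1}|x-te|^{2-d}dt\ge x_1^{3-d}\int_0^{1/2}\big(\tau^2+\theta(x_1)^2\big)^{(2-d)/2}d\tau\ge\frac{c\,x_1^{3-d}}{q(x_1)} .$$
So the integral in (5.1) is at least $c f(r)$, with $c=c(d)$. If $A$ is large, then $H_0\le-c/2$ on $\overline{T_0}$.

We take $H_1=1+4H_0/c$. The remaining assertions follow from (5.1), since $f(r)\le r^{1/2}$ and $f\le e^{AC_K\Psi}$. $\square$

### 5.2 Prescribing the jet

Fix $N$, and let $H_1=\sum h_k$ be the expansion of $H_1$ in homogeneous polynomials at $0$. For small $s_0\in(0,1)$, $H_1$ coincides in $B(0,s_0)$ with the potential of the density
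$$s_0^{d-2}\sum_{k\ge0}\frac{2k+d-2}{d-2}\,h_k$$
with respect to the normalized measure on the sphere $|y|=s_0$. As $h_0=1$, this density is strictly positive when $s_0$ is small. It remains so if a small element of $\mathcal P_N$ is added to $H_1$.

Hence the $N$-jet of $H_1$ is an interior point of the closed convex cone spanned in $\mathcal P_N$ by the jets of the functions $\Phi(\cdot-y)$, $|y|=s_0$. It is then interior to the cone spanned by finitely many of them. We may choose their poles $y_1,\dots,y_m$ off the line $\mathbb Re$.

Let $\sigma$ be length measure on the segments $[y_i,4be]$, and let $\Sigma$ be the union of these segments and of $[be,4be]$. Note that $0\notin\Sigma$. If $\gamma\in(0,1)$ is small, then for each $p\in\mathcal P_N$ with $\|p\|\le1$ there are coefficients $c_i\in[0,C]$ such that
$$H=\frac1\gamma\Big(H_1-\gamma\,\Phi\sigma-\sum_ic_i\,\Phi(\cdot-y_i)\Big)$$
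has $N$-jet $p$.

The function $H_1-\gamma\Phi\sigma$ is upper semicontinuous. Because $d\ge3$, it equals $-\infty$ on $\Sigma$. So it is at most $-1$ on the closure of a thin open neighbourhood $T_1$ of $\Sigma$, with $0\notin\overline{T_1}$. Set $T=T_0\cup T_1$. Then, uniformly in $p$,
$$H\le-1\ \text{ on }\overline T,\qquad H(x)\le Ce^{C_d\Psi(|x|)}\ \text{ for }|x|\ge b.\tag{5.2}$$
Given $R$ and $\varepsilon$, take $G=B(0,L)\setminus\overline T$. By (5.2) and the assumption on $\psi$, conditions 1–3 of Proposition 4.3 hold when $L$ is large.

### 5.3 End of proof of Theorem 1.3

It remains to describe the chains. If $t\ge4b$ and $2^i\le t\le2^{i+1}$, the ball with centre $te$ and radius $\theta(2^{i+2})2^i/20$ remains in $T_0$ when enlarged ten times.

Starting from a point of the axis, we move outwards through each dyadic interval with balls of this radius. At the endpoints of the intervals we adjust the radius by factors between $1/2$ and $2$, keeping the centre fixed. We do the same at the starting point, where the radius must be at most $1$. The $i$-th interval requires at most $C/\theta(2^{i+3})$ steps, and the initial adjustment at most $C\log t$ steps.

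From a point of $\Sigma$ we first go to $4be$ along a segment, using a bounded number of small balls.

Together with Lemma 5.1, this shows that $(H,T)$ is $\Lambda$-tame, with
$$\Lambda(r)=C_*+\frac{C_3}K\,\rho(16r)\log(3+r).$$
Here $C_3$ depends only on $d$, and $C_*$ does not depend on $p$, $R$ or $\varepsilon$. We now fix $K$ so large that, in addition, $C_0C_3/K\le1/2$. Then (4.2) holds for $W(r)=\max(1,r)^{\rho(r)}$, and Proposition 4.3 gives Theorem 1.3(b). $\square$

## 6. Proof of Theorem 1.2(b)

We apply Proposition 4.3 with $\psi(r)=(1+r)^{1/2}$ and with $W(r)=\exp(\frac12\omega(r)(\log r)^2)$ for large $r$. It suffices to construct the pairs $(H,T)$ with $\Lambda(r)=C\log^2(3+r)$. For this we repeat the construction of 2.2, now with a lower bound on the widths. Unless otherwise stated, *constants in this section may depend on $N$, but not on $p$, $R$ or $\varepsilon$.*

### 6.1 The domain

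Let $m=2N+1$, and let $\zeta_j=e^{i\varphi_j}$ be the $m$-th roots of unity. The $N$-jets of the $P_j$ form a basis of $\mathcal P_N$, and their average is $1$. So there are constants $A_0\ge2$ and $A_1\ge1$ with the following property. If the harmonic functions $h_j$ are close enough to the $P_j$ on $\{|z|\le1/2\}$, then every $p\in\mathcal P_N$ with $\|p\|\le1$ is the $N$-jet of a function
$$h=\sum_jc_jh_j-A_0,\qquad0\le c_j\le A_1.\tag{6.1}$$
Fix $c_0\le1/(2m)$ so small that Lemma 2.2 gives this closeness for arcs $I_j$ of length $c_0$ centred at the $\zeta_j$.

Outside $\mathbb D$ write $z=e^{s+i\varphi}$, and set $\theta(s)=c_0/(1+s)$. We choose $1$-Lipschitz functions
$$\gamma_1<\dots<\gamma_{2m}<\gamma_{2m+1}=\gamma_1+2\pi$$
on $[0,\infty)$, whose consecutive differences are at least $\theta(s)$. They define the channels
$$D_j=\{0<s<L,\ \ \gamma_{2j-1}(s)<\varphi<\gamma_{2j}(s)\},$$
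and we require that $D_j$ start on $I_j$. Let $\Omega$ be the resulting domain (2.2).

The channels take turns at being wide, on intervals $[s_j,s_j']$ with $1<s_1<s_1'<s_2<\dots<s_m'<L$. On $[s_j,s'_j]$ the channel $D_j$ is centred at $\varphi_j$, and the other $2m-1$ differences equal $\theta(s)$. Thus $D_j$ contains
$$V_j=\Big\{s_j<s<s_j',\ \ |\varphi-\varphi_j|<\pi-\frac1{1+s}\Big\}.$$
We pass from one configuration to the next by a slow convex interpolation.

Let $b_j=\min(s,1)\,e^{s/2}$ on $\partial D_j\setminus I_j$, and $b_j=0$ on the rest of $\partial\Omega$.

**Lemma 6.1.** *The numbers $s_j'$ can be chosen successively so that $\int b_j\,d\omega_\Omega\ge A_1/\varepsilon$ for all $j$.*

**Proof.** Let $w=s+i(\varphi-\varphi_j)$ and $v=\operatorname{Re}\big((1+w)e^{w/2}\big)$. On the two sides of $V_j$, the argument of $(1+w)e^{w/2}$ has absolute value between $\pi/2$ and $\pi$, so $v\le0$ there. At $w=s_j+4$, $v$ is more than twice its maximum on the end $s=s_j$.

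By optional stopping, Brownian motion started at that point reaches the level $s=l$ within $V_j$ with probability at least $c\,e^{-l/2}/l$, for $s_j+4<l<s_j'-2$. By Harnack's inequality a bound of the same form holds for Brownian motion in $\Omega$ started at $0$. Here $c$ depends on $s_j$, but not on $s_j'$ or on later choices.

From any point of $D_j$ at level $l$, the motion leaves $\Omega$ through a side of $D_j$, at a level between $l-1$ and $l+1$, with probability bounded below. Hence
$$\int b_j\,d\omega_\Omega\ge c\sum_{s_j+4<l<s_j'-2}\frac1l,$$
where $l$ runs over integers. The sum tends to infinity with $s_j'$. $\square$

Let $h_j$ be the solution of the Dirichlet problem in $\Omega$ with data $b_j/\int b_j\,d\omega_\Omega$. Let $h$ be as in (6.1), with $N$-jet $p$. By Lemma 6.1,
$$h(z)\le\varepsilon|z|^{1/2}-2\quad\text{on }\partial\Omega.\tag{6.2}$$

### 6.2 Estimates and end of proof

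Write $\ell(z)=\log^2(3+|z|)$. In the coordinates $(s,\varphi)$, the domain $\Omega$ is uniformly Lipschitz at the scale $\theta(s)$. A point at level $s$ and at distance at least $c\theta(s)$ from the boundary is joined to $0$ by a Harnack chain of at most $C(1+s)^2$ discs. So $h_j\le e^{C\ell}$ at such points.

At a point of level $s$ closer to the boundary, split the data of $h_j$ at level $s+1$. The lower part contributes at most $e^{(s+1)/2}$. The upper part gives a nonnegative harmonic function which vanishes on the boundary near the point. By Carleson's estimate in Lipschitz domains (see [AG], Chapter 8), this function is at most a constant times its value at a nearby point at distance $c\theta(s)$ from the boundary. Hence
$$|h|\le e^{C\ell}\quad\text{in }\Omega .$$

The boundary values of $h$ are locally Lipschitz, with constant at most $e^{C\ell}$. Let $z^*$ be a boundary point nearest to $z$. By Beurling's estimate in the disc of radius $|z-z^*|^{1/2}$ about $z^*$,
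$$|h(z)-h(z^*)|\le e^{C\ell(z)}|z-z^*|^{1/4}\qquad\text{if }|z-z^*|\le1 .$$
Let $\delta(z)=e^{-C_4\ell(z)}$, with $C_4$ large, and set
$$T=\{z:\ \operatorname{dist}(z,\mathbb C\setminus\Omega)<\delta(z)\},\qquad G=\mathbb C\setminus\overline T .$$
Then $G$ is bounded and contains $B(0,1/2)$. By (6.2), $h\le\varepsilon|z|^{1/2}-1$ on $\partial G$.

Choose a smooth cutoff $\chi$, equal to $1$ where $\operatorname{dist}(z,\mathbb C\setminus\Omega)\ge\delta/2$ and to $0$ where this distance is at most $\delta/4$, with derivatives of order $k\le 2$ bounded by $C\delta^{-k}$. The function $H=\chi h$ satisfies conditions 1–3 of Proposition 4.3. By interior gradient estimates it also satisfies (T1) with $\Lambda(r)=C\log^2(3+r)$.

Finally let $y\in\operatorname{supp}\Delta H$. We form a chain from $y$ in three stages.

1. We go from $y$ to a nearest point of $\partial\Omega$ with a bounded number of balls of radius $\delta(y)/100$.
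2. We enter the complement of $\Omega$ along an exterior cone, with radii growing geometrically up to $c\,\theta(s)e^s$. This takes at most $C\ell(y)$ steps.
3. We go to the middle curve of the adjacent gap between two channels and follow it outwards, with radii comparable to $\theta(s)e^s$. If we have left $\Omega$ through an end $s=L$, we simply continue radially. Reaching level $s$ takes at most $C(1+s)^2$ steps.

The trace of this chain lies in $T\cap\{|z|\ge|y|/2-1\}$, and $J(r)\le C\log^2(3+r)$. So (T2) holds. Since $\omega\to\infty$, condition (4.2) holds for every $N$, and Proposition 4.3 completes the proof. $\square$
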